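\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathfrak H}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ca}{\mathfrak a}
\newcommand{\cb}{\mathfrak b}
\newcommand{\sa}{\sigma_{\mathfrak a}}
\newcommand{\sgb}{\sigma_{\mathfrak b}}
\newcommand{\per}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of the classification of higher-order cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We give a short proof of the theorem of Diamantis and Sim that determines
the dimensions of the spaces of cusp forms of every order and every even
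weight $k\ge2$, and provides explicit bases for them
(\cite{DS}, Th.~3.12, Cor.~3.13 and Th.~4.1). These forms first arose in
work on modular symbols (\cite{CDO}) and on percolation (\cite{KZ}).
We obtain each basis as the set of coefficients of a generating series.
Modulo forms of lower order, the bases agree with those of \cite{DS},
element by element. Elliptic points are allowed, and one cusp suffices.

Order $2$ was treated in \cite{DO}. For general order, \cite{DS} continues
twisted Poincar\'e series analytically by an induction based on the
spectral decomposition, removes their non-holomorphic parts, and combines
them by shuffle products. A further induction, with auxiliary non-cuspidal
forms, shows that the resulting functions span. We know of no other
complete proof. In particular, the Eichler--Shimura isomorphism of
\cite{De} takes its surjectivity from \cite{DS}. The proof below needs
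none of these steps. In weight $2$ its analytic input is the solvability
of Poisson's equation on a compact Riemann surface, and in higher weight
it uses only absolutely convergent series.

Several ingredients come from earlier work. Flat connections with values
in non-commutative power series are due to Chen (\cite{Ch}; see \cite{Ha}
for the Hodge theory of iterated integrals). Connections built recursively
from Green's operator appear in \cite{Ka} and \cite{DHS}, and ours is a
version without a pole of the one in \cite{DHS}. Iterated integrals were
related to higher-order forms in \cite{DSr} and by Sreekantan
(\cite{Sr}). The series of Section~4 and the method of proving their
convergence are essentially those of \cite{Sr}. The algebra $R$ below is
the familiar graded algebra of a surface group (cf.~\cite{La}), and our
upper bound for $k\ge4$ amounts to combining the count of words in
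\cite{De} with the order-lowering map of \cite{DD}. The main point we add
concerns weight $2$, the difficult case. Modulo a certain left ideal $N$
of $R$, the solution of the connection is \emph{holomorphic}, and the same
quotient $R/N$ bounds the space of forms from above. No result of the
papers mentioned so far is assumed.

Section~2 proves the upper bounds for the dimensions. The connection is
constructed in Section~3.2, and the weight $2$ basis is read off from it
in Sections~3.3 and~3.4. Section~4 uses its monodromy to treat the higher
weights. The textbook facts we quote are labelled (A), (B) and (C).

\section{Definitions and basic bounds}

Let $\G\subset PSL_2(\mathbb R)$ be a Fuchsian group of finite covolume
with at least one cusp. It acts on the upper half plane $\HH$, whose
points we write as $z=x+iy$. Let $X$ be the compact Riemann surface
obtained by adding the cusps to $\G\backslash\HH$, and let $g$ be its
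genus. Each cusp $\ca$ has a stabilizer $\G_\ca$ and a scaling matrix
$\sa$, and $q=e(\sa^{-1}z)$ is a coordinate on $X$ at $\ca$, where
$e(z)=e^{2\pi iz}$. Differential forms on $X$ are identified with their
pull-backs to $\HH$. For even $k$ we use the right action
$(f|_k\g)(z)=f(\g z)(cz+d)^{-k}$, where $(c,d)$ is the bottom row of $\g$,
and we extend it linearly to the group ring.

Put $S_k^0=\{0\}$. For $t\ge1$, the space $S_k^t=S_k^t(\G)$ of
\emph{cusp forms of weight $k$ and order $t$} consists of the holomorphic
$f:\HH\to\C$ such that
\begin{enumerate}
\item $f|_k(\g-1)\in S_k^{t-1}$ for every $\g\in\G$;
\item $f|_k\pi=f$ for every parabolic $\pi\in\G$;
\item at every cusp $\ca$, $(f|_k\sa)(z)$ decays exponentially as
$y\to\infty$, uniformly in $x$.
\end{enumerate}
Thus $S_k^1$ is the classical space $S_k$. By induction on $t$, the
$S_k^t$ form an increasing sequence of $\G$-modules, and for
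$F\in S_k^{t+1}$,
\begin{equation}\label{kernel}
F\in S_k^t\iff F|_k(\g_1-1)\cdots(\g_t-1)=0\quad\text{for all }
\g_1,\dots,\g_t\in\G .
\end{equation}

Fix a Petersson-orthonormal basis $f_1,\dots,f_g$ of $S_2$. The
$\omega_j=f_j(z)\,dz$ are holomorphic differentials on $X$. We put
$\omega_{-j}=\overline{\omega_j}$ and
\[
\per{f_j,\g}=\int_i^{\g i}\omega_j\qquad(j=\pm1,\dots,\pm g).
\]
We use the standard presentation of $\G$ and Riemann's bilinear relations
in the following form (\cite{I1}, Ch.~2; \cite{FK}, Ch.~III).

\medskip\noindent
\textbf{(A)} \emph{The quotient of $\G$ by the subgroup generated by its
parabolic and elliptic elements is $\pi_1(X)$. It has canonical generators
$A_1,B_1,\dots,A_g,B_g$ with $\prod_r[A_r,B_r]=1$. The $2g$ maps
$\per{f_j,\cdot}$ form a basis of $\operatorname{Hom}(\pi_1(X),\C)$, and}
\[
\sum_{r=1}^g\bigl(\per{f_j,A_r}\per{f_l,B_r}-\per{f_j,B_r}\per{f_l,A_r}\bigr)
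=\int_X\omega_j\wedge\omega_l .
\]

Introduce non-commuting variables $\xi_{\pm1},\dots,\xi_{\pm g}$ of degree
$1$. Orthonormality says that
\begin{equation}\label{theta}
\sum_{j,l}\Bigl(\int_X\omega_j\wedge\omega_l\Bigr)\xi_j\xi_l=-2i\,\theta,
\qquad\text{where}\quad
\theta=\sum_{j=1}^g(\xi_j\xi_{-j}-\xi_{-j}\xi_j).
\end{equation}
We define a graded algebra and a graded left ideal in it by
\[
R=\bigoplus_{t\ge0}R_t=\C\langle\xi_{\pm1},\dots,\xi_{\pm g}\rangle/(\theta),
\qquad N=\sum_{j=1}^gR\,\xi_{-j}.
\]
For $\g\in\G$ put $\per\g=\sum_j\per{f_j,\g}\xi_j\in R_1$. By (A), the
products $\per{\g_1}\cdots\per{\g_t}$ span $R_t$.

Our index sets are those of \cite{DS}. Let $I'_t$ be the set of vectors
$v=(i_1,\dots,i_t)$ with entries in $\{\pm1,\dots,\pm g\}$ in which $-1$
is never immediately followed by $1$. For $t\ge1$, let $I_t$ be the subset
with $i_t>0$. We write $\xi_v=\xi_{i_1}\cdots\xi_{i_t}$.

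\begin{lemma}\label{words}
The $\xi_v$ with $v\in I'_t$ form a basis of $R_t$. For $t\ge1$, those
with $v\in I_t$ give a basis of $R_t/N_t$.
\end{lemma}

\begin{proof}
This is a standard normal form argument. We may assume $g\ge1$. In $R$,
\begin{equation}\label{rewrite}
\xi_{-1}\xi_1=\xi_1\xi_{-1}+\sum_{j\ge2}(\xi_j\xi_{-j}-\xi_{-j}\xi_j).
\end{equation}
Order the monomials of degree $t$ lexicographically, with $\xi_{-1}$ the
largest letter. By \eqref{rewrite}, a monomial containing $\xi_{-1}\xi_1$
is a combination of smaller ones. Hence the $\xi_v$, $v\in I'_t$, span.

For independence, define operators $L_j$ on the vector space with basis
$\bigcup_{t\ge0}I'_t$. Put $L_jv=(j,v)$ whenever $(j,v)$ is a basis vector.
In the remaining case put, by recursion on the length,
\[
L_{-1}(1,u)=L_1L_{-1}u+\sum_{j\ge2}(L_jL_{-j}-L_{-j}L_j)u .
\]
Since $L_1u=(1,u)$ for every basis vector $u$, the $L_j$ satisfy
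\eqref{rewrite}. So they define an action of $R$, in which $\xi_v$ sends
the empty vector to $v$ for each $v\in I'_t$. This proves independence.

Finally, $N_t$ is spanned by the $\xi_u\xi_{-j}$ with $u\in I'_{t-1}$ and
$j>0$. These are exactly the $\xi_v$ with $v\in I'_t\setminus I_t$.
\end{proof}

\begin{lemma}\label{symbol}
Let $0=V^0\subset V^1\subset\cdots$ be right $\C[\G]$-modules on which the
parabolic elements act trivially, with $V^{n+1}|(\g-1)\subset V^n$ for all
$n$ and $\g$. For each $F\in V^{t+1}$ there is a unique linear map
$\lambda_F:R_t\to V^1$ such that
\[
\lambda_F(\per{\g_1}\cdots\per{\g_t})=F|(\g_1-1)\cdots(\g_t-1)
\qquad(\g_1,\dots,\g_t\in\G).
\]
\end{lemma}

\begin{proof}
A unipotent operator of finite order is the identity. So the elliptic
elements also act trivially, and the action factors through $\pi_1(X)$.
Let $D(\g)$ be the operator of degree $-1$ that $\g-1$ induces on
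$G=\bigoplus_nV^{n+1}/V^n$, acting on the right. It is additive in $\g$,
because $\g\delta-1=(\g-1)+(\delta-1)+(\g-1)(\delta-1)$. By (A) there are
operators $D_j$ with $D(\g)=\sum_j\per{f_j,\g}D_j$.

In the group ring we have
\[
[A,B]-1=\bigl((A-1)(B-1)-(B-1)(A-1)\bigr)A^{-1}B^{-1}.
\]
Reading $\prod_r[A_r,B_r]=1$ modulo the cube of the augmentation ideal, we
therefore get $\sum_r\bigl(D(A_r)D(B_r)-D(B_r)D(A_r)\bigr)=0$. By (A) and
\eqref{theta}, this means $\sum_{j=1}^g(D_jD_{-j}-D_{-j}D_j)=0$. Hence $G$
is a right $R$-module in which $\per\g$ acts as $D(\g)$. Let
$\lambda_F(r)$ be the result of applying $r$ to the class of $F$ in
$V^{t+1}/V^t$. Uniqueness holds because the products
$\per{\g_1}\cdots\per{\g_t}$ span $R_t$.
\end{proof}

\begin{proposition}\label{upper}
We have
\begin{enumerate}
\item[(i)] $\dim S_k^{t+1}/S_k^t\le\#I'_t\cdot\dim S_k$ for $t\ge0$;
\item[(ii)] $\dim S_2^t/S_2^{t-1}\le\#I_t$ for $t\ge1$.
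\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $V^n=S_k^n$. By \eqref{kernel}, $F\mapsto\lambda_F$ embeds
$S_k^{t+1}/S_k^t$ in $\operatorname{Hom}(R_t,S_k)$. Now use
Lemma~\ref{words}.

(ii) Take for $V^{n+1}$ the space of holomorphic $\Phi$ with
$\Phi'\in S_2^n$, under the action $|_0$. Then $V^1=\C$. For parabolic
$\pi$ the function $\Phi|_0(\pi-1)$ is constant, and the decay of $\Phi'$
at the fixed point of $\pi$ forces this constant to be $0$. So
Lemma~\ref{symbol} applies.

Given $F\in S_2^t$, let $\Phi(z)=\int_i^zF(w)\,dw\in V^{t+1}$. Fix
$\g_1,\dots,\g_{t-1}$ and write
\[
r=\per{\g_1}\cdots\per{\g_{t-1}},\qquad
F|_2(\g_1-1)\cdots(\g_{t-1}-1)=\sum_{j=1}^gc_jf_j .
\]
Then $\lambda_\Phi(r\per\g)=\sum_{j=1}^gc_j\per{f_j,\g}$ for all $\g$.
By (A), $\lambda_\Phi(r\xi_j)=c_j$ and $\lambda_\Phi(r\xi_{-j})=0$ for
$j>0$. Thus $\lambda_\Phi$ vanishes on $N_t$, and by \eqref{kernel} it is
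zero exactly when $F\in S_2^{t-1}$. So $S_2^t/S_2^{t-1}$ embeds in the
dual of $R_t/N_t$, which has dimension $\#I_t$.
\end{proof}

\section{Bases in weight $2$}

\subsection{Preliminaries}

Let $\widehat R=\prod_nR_n$ and $\widehat N=\prod_nN_n$. We write
$F^{(n)}$ for the part of degree $n$ of a series $F$, and take
coefficients with respect to the bases of Lemma~\ref{words}. Smoothness,
holomorphy and convergence are meant coefficient by coefficient. A series
with constant term $1$ is invertible.

Write $d=\partial+\bar\partial$ as usual. We need the solvability of
Poisson's equation (\cite{Don}, Ch.~8 and~9).

\medskip\noindent
\textbf{(B)} \emph{A smooth $2$-form on $X$ with integral $0$ equals
$d\partial u$ for a smooth function $u$ on $X$, which is unique up to an
additive constant.}

\medskip
We also recall how a flat connection is integrated.

\begin{lemma}\label{integrate}
Let $\Omega$ be a smooth $\widehat R$-valued $1$-form on a disc or a half
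plane, with $\Omega^{(0)}=0$ and $d\Omega+\Omega\wedge\Omega=0$. For each
point $z_0$, the equation $dT=T\Omega$ has a solution with $T(z_0)=1$.
Its constant term is $1$, and every solution is $CT$ for a constant
$C\in\widehat R$.
\end{lemma}

\begin{proof}
Put $T^{(0)}=1$, and suppose the equation is solved in degrees $<n$. The
form $(T\Omega)^{(n)}$ involves only the parts of $T$ already found. Its
differential is $\bigl(T(\Omega\wedge\Omega+d\Omega)\bigr)^{(n)}=0$, so we
may put $T^{(n)}(z)=\int_{z_0}^z(T\Omega)^{(n)}$. Since
$d(T^{-1})=-\Omega T^{-1}$, any solution $U$ satisfies $d(UT^{-1})=0$.
\end{proof}

\subsection{The basic construction}

Put
\[
\alpha^{(1)}=\sum_{j=1}^g\omega_j\xi_j,\qquad
\beta=\sum_{j=1}^g\omega_{-j}\xi_{-j}.
\]
For $n\ge2$ we define $R_n$-valued forms of type $(1,0)$ on $X$ by
\begin{equation}\label{recursion}
\alpha^{(n)}=\partial u_n,\qquad\text{where}\quad
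d\partial u_n=-\bigl(\alpha^{(n-1)}\wedge\beta+\beta\wedge\alpha^{(n-1)}\bigr).
\end{equation}

\begin{proposition}\label{flat}
The recursion \eqref{recursion} is solvable and determines the
$\alpha^{(n)}$ uniquely. With $\alpha=\sum_{n\ge1}\alpha^{(n)}$, the form
$\Omega=\alpha+\beta$ satisfies $d\Omega+\Omega\wedge\Omega=0$ on $X$.
\end{proposition}

\begin{proof}
By (B), it suffices for the first claim to show that the bracket in
\eqref{recursion} has integral $0$. For $n=2$ the integral is $-2i\theta$
by \eqref{theta}, and this is $0$ in $R$. For $n>2$ the bracket equals
$d(u_{n-1}\beta-\beta u_{n-1})$, because $\beta$ is closed and of type
$(0,1)$. Its integral vanishes by Stokes' theorem.

The forms $\alpha^{(1)}$ and $\beta$ are closed, and
$\alpha\wedge\alpha=\beta\wedge\beta=0$ by type. Hence
$d\Omega+\Omega\wedge\Omega=d\alpha+\alpha\wedge\beta+\beta\wedge\alpha$,
which is $0$ by \eqref{recursion}.
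\end{proof}

Let $T:\HH\to\widehat R$ be the solution of $dT=T\Omega$ with $T(i)=1$,
and put $\rho(\g)=T(\g i)$. In terms of iterated integrals,
$T(z)=1+\int_i^z\Omega+\int_i^z\Omega\,\Omega+\cdots$.

\begin{theorem}\label{basic}
\begin{enumerate}
\item[(i)] $T(\g z)=\rho(\g)T(z)$ for all $\g\in\G$. The map $\rho$ is a
homomorphism, and $\rho(\g)=1+\per\g+{}$terms of degree $\ge2$.
\item[(ii)] $\rho(\pi)=1$ for every parabolic $\pi\in\G$.
\item[(iii)] For each cusp $\ca$, the coefficients of degree $\le n$ of
$T(\sa z)$ and of $T(\sa z)^{-1}$ are $\ll_{n,\ca}(1+|\log y|)^n$ on $\HH$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $\Omega$ is $\G$-invariant, $T\circ\g$ is also a solution, and
Lemma~\ref{integrate} gives $T\circ\g=\rho(\g)T$. It follows that
$\rho(\g\delta)=\rho(\g)\rho(\delta)$. Also
$\rho(\g)^{(1)}=\int_i^{\g i}(\alpha^{(1)}+\beta)=\per\g$.

(ii) Let $\pi$ fix $\ca$. The form $\Omega$ is smooth and flat on a whole
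coordinate disc around $\ca$ in $X$, so Lemma~\ref{integrate} gives an
invertible solution $U(q)$ on that disc. For large $y$ we then have
$T(\sa z)=C\,U(e(z))$, which has period $1$. Hence $\rho(\pi)=1$.

(iii) A smooth $1$-form on $X$ has bounded hyperbolic norm on $\HH$.
Indeed, this norm is continuous and $\G$-invariant, and it is
$O(ye^{-2\pi y})$ at each cusp, since $de(z)=2\pi i\,e(z)\,dz$. Integrate
$dT=T\Omega$ and $d(T^{-1})=-\Omega T^{-1}$ along the geodesic from $i$ to
$w$. By induction on $n$, the coefficients of degree $\le n$ of
$T(w)^{\pm1}$ are $\ll(1+\operatorname{dist}(i,w))^n$. Now let $w=\sa z$.
By (ii) we may assume $0\le x\le1$, and then
$\operatorname{dist}(i,\sa z)\ll1+|\log y|$.
\end{proof}

\subsection{A family of forms in $S_2^t$}

The next lemma will serve in all weights.

\begin{lemma}\label{coeff}
Let $F=F^{(s)}+F^{(s+1)}+\cdots$ be a holomorphic function on $\HH$ with
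values in $\widehat R$ or in the left module $\widehat R/\widehat N$.
Suppose that $F|_k\g=\rho(\g)F$ for all $\g\in\G$, and that at every cusp
$\ca$ each coefficient of $F|_k\sa$ tends to $0$ as $y\to\infty$,
uniformly in $x$. Then, for $t\ge0$, the coefficients of $F^{(s+t)}$ lie
in $S_k^{t+1}$, and
\[
F^{(s+t)}|_k(\g_1-1)\cdots(\g_t-1)=\per{\g_1}\cdots\per{\g_t}F^{(s)} .
\]
\end{lemma}

\begin{proof}
Condition 2 follows from Theorem~\ref{basic}(ii). Each coefficient of
$F|_k\sa$ is therefore a holomorphic function of $e(z)$ that vanishes at
$0$, which gives condition 3. Since $\rho(\g)-1$ has no constant term, the
identity $F|_k(\g-1)=(\rho(\g)-1)F$ shows that $\g-1$ sends each
coefficient of $F$ to a combination of coefficients of lower degree.
Condition 1 follows by induction on $t$. For the formula, take the part of
degree $s+t$ in
\[
F|_k(\g_1-1)\cdots(\g_t-1)=(\rho(\g_1)-1)\cdots(\rho(\g_t)-1)F.\qedhere
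\]
\end{proof}

We now define functions $Z_v$, for $v\in I_t$ and $t\ge1$, by
\begin{equation}\label{defZ}
T\alpha\equiv Z(z)\,dz\pmod{\widehat N},\qquad
Z=\sum_{t\ge1}\sum_{v\in I_t}Z_v\,\xi_v .
\end{equation}
To describe how they transform, attach to each vector $v=(i_1,\dots,i_t)$
with $i_t>0$ the map $\chi_v:\G^{t-1}\to S_2$ given by
\[
\chi_v(\g_1,\dots,\g_{t-1})=
\per{f_{i_1},\g_1}\cdots\per{f_{i_{t-1}},\g_{t-1}}\,f_{i_t}.
\]
These maps are linearly independent by (A). Let $\mathcal A$ be the span
of those with $v\notin I_t$.

\begin{theorem}\label{family}
For $v\in I_t$ we have $Z_v\in S_2^t$, and there is a
$\phi\in\mathcal A$ such that
\begin{equation}\label{law2}
Z_v|_2(\g_1-1)\cdots(\g_{t-1}-1)=(\chi_v+\phi)(\g_1,\dots,\g_{t-1}).
\end{equation}
\end{theorem}

\begin{proof}
The form $T\beta$ takes values in $\widehat N$. Therefore
\[
Z(z)\,dz\equiv T\alpha+T\beta=dT\pmod{\widehat N}.
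\]
So $Z(z)\,dz$ is closed, which means that $Z$ is holomorphic. By
Theorem~\ref{basic}(i) and the invariance of $\alpha$, we have
$Z|_2\g=\rho(\g)Z$. Since $\alpha$ is smooth on $X$,
Theorem~\ref{basic}(iii) gives $Z_v|_2\sa\ll(1+\log y)^te^{-2\pi y}$ for
$y\ge1$. Thus Lemma~\ref{coeff} applies, with $s=1$ and
$Z^{(1)}=\sum_{j=1}^gf_j\xi_j$. It shows that $Z_v\in S_2^t$ and that
\[
Z^{(t)}|_2(\g_1-1)\cdots(\g_{t-1}-1)\equiv
\sum_w\chi_w(\g_1,\dots,\g_{t-1})\,\xi_w\pmod{N_t},
\]
where $w$ runs over all vectors of length $t$ with positive last entry.
Take the coefficient of $\xi_v$. The terms with $w\in I_t$ contribute
$\chi_v$, and the others contribute an element of $\mathcal A$.
\end{proof}

\subsection{The basis of $S_2^t$}

\begin{theorem}\label{main2}
For $t\ge1$, the classes of the $Z_v$ with $v\in I_t$ form a basis of
$S_2^t/S_2^{t-1}$. Any element of $S_2^t$ that satisfies \eqref{law2} in
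place of $Z_v$, for some $\phi\in\mathcal A$, has the same class as $Z_v$.
\end{theorem}

\begin{proof}
Applying $(\g_1-1)\cdots(\g_{t-1}-1)$ gives a linear map from
$S_2^t/S_2^{t-1}$ to the space of maps $\G^{t-1}\to S_2$ modulo
$\mathcal A$. It sends the $Z_v$ to the $\chi_v$, $v\in I_t$, which are
independent modulo $\mathcal A$. So the classes of the $Z_v$ are
independent, and by Proposition~\ref{upper}(ii) they form a basis. The
linear map is then injective, which is the second claim.
\end{proof}

Equation \eqref{law2} is the property (3.34) of \cite{DS}, which the forms
$\mathcal Z_{i_1,\dots,i_t}$ of that paper are built to satisfy. Hence the
basis above is exactly that of \cite{DS}, Th.~3.12.

\begin{corollary}\label{dim2}
For $t\ge1$, the space $S_2^t/S_2^{t-1}$ is zero if $g=0$. For $g\ge1$,
\[
\dim S_2^t/S_2^{t-1}=
\frac12\Bigl(\bigl(g+\sqrt{g^2-1}\bigr)^t+\bigl(g-\sqrt{g^2-1}\bigr)^t\Bigr).
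\]
\end{corollary}

\begin{proof}
If $g=0$, then $I_t$ is empty. Let $g\ge1$ and $b_t=\#I'_t$. We may append
any entry to a vector of $I'_{t-1}$, except that $1$ may not be appended
to the $b_{t-2}$ vectors ending in $-1$. So
\begin{equation}\label{rec}
b_t=2g\,b_{t-1}-b_{t-2}\quad(t\ge1),\qquad b_{-1}=0,\quad b_0=1.
\end{equation}
For $t\ge1$, the size of $I_t$ is $a_t=b_t-gb_{t-1}$. This sequence obeys
the same recurrence, with $a_0=1$ and $a_1=g$, and so does the stated
expression.
\end{proof}

\noindent\textbf{Examples} (order $2$). For $j,l>0$ we get
$Z_{(j,l)}=f_l\int_i^z\omega_j$. If moreover $j\ne l$, then
\[
Z_{(-j,l)}=f_l\,\overline{\int_i^z\omega_j}+\frac{\partial u}{\partial z},
\qquad\text{where}\quad
d\partial u=-\overline{\omega_j}\wedge\omega_l\ \text{ on }X.
\]

\section{Higher weights}

Let $k\ge4$ be even and fix a cusp $\ca$. For $m\ge1$ put
$p_m=e(m\,\cdot)|_k\sa^{-1}$. We use the following facts about the
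classical Poincar\'e and Eisenstein series (\cite{I2}, Ch.~3; \cite{I1},
Ch.~3).

\medskip\noindent
\textbf{(C)} \emph{The series $P_m=\sum_{\g\in\G_\ca\backslash\G}p_m|_k\g$,
$m\ge1$, span $S_k$. The series
$E(z)=\sum_{\g\in\G_\ca\backslash\G}\im(\sa^{-1}\g z)^{3/2}$ converges
locally uniformly, and $E(\sgb z)\ll y^{3/2}$ for $y\ge1$ at every cusp
$\cb$.}

\medskip
Choose a set $M$ such that $\{P_m\}_{m\in M}$ is a basis of $S_k$. We
define functions $Y_{v;m}$ by
\begin{equation}\label{defY}
Y_m=\sum_{\g\in\G_\ca\backslash\G}\rho(\g)^{-1}\,(p_m|_k\g)
=\sum_{t\ge0}\sum_{v\in I'_t}Y_{v;m}\,\xi_v .
\end{equation}
By Theorem~\ref{basic}(ii), each term depends only on the coset of $\g$.
For any vector $v=(i_1,\dots,i_t)$ put
\[
\psi_v(\g_1,\dots,\g_t)=\per{f_{i_1},\g_1}\cdots\per{f_{i_t},\g_t},
\]
and let $\mathcal A_k$ be the span of the maps $\psi_vP_m$ with
$v\notin I'_t$ and $m\in M$.

\begin{proposition}\label{familyk}
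The series \eqref{defY} converges absolutely and locally uniformly. For
$v\in I'_t$ and $m\in M$ we have $Y_{v;m}\in S_k^{t+1}$, and there is a
$\phi\in\mathcal A_k$ such that
\begin{equation}\label{lawk}
Y_{v;m}|_k(\g_1-1)\cdots(\g_t-1)=(\psi_vP_m+\phi)(\g_1,\dots,\g_t).
\end{equation}
\end{proposition}

\begin{proof}
Let $\cb$ be a cusp and put $\eta=\im(\sa^{-1}\g\sgb z)$. Then
\[
\rho(\g)^{-1}=T(\sgb z)\,T(\g\sgb z)^{-1},\qquad
\bigl|(p_m|_k\g\sgb)(z)\bigr|=y^{-k/2}\eta^{k/2}e^{-2\pi m\eta}.
\]
By Theorem~\ref{basic}(iii), at $\cb$ and at $\ca$, the coefficients of
degree $t$ of $\rho(\g)^{-1}$ are $\ll(1+|\log y|)^t(1+|\log\eta|)^t$,
uniformly in $\g$ and $z$. Since $k\ge4$ and $m\ge1$,
\[
(1+|\log\eta|)^t\,\eta^{k/2}e^{-2\pi m\eta}\ll\eta^{3/2}\qquad(\eta>0).
\]
So the series for $Y_{v;m}|_k\sgb$ is dominated, term by term, by a
constant times
\[
(1+|\log y|)^t\,y^{-k/2}E(\sgb z).
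\]
By (C), it converges absolutely and locally uniformly, and its sum tends
to $0$ as $y\to\infty$, uniformly in $x$.

Replacing $\g$ by $\g\delta^{-1}$ in the sum for $Y_m|_k\delta$ gives
$Y_m|_k\delta=\rho(\delta)Y_m$ for $\delta\in\G$. Thus Lemma~\ref{coeff}
applies, with $s=0$ and $Y_m^{(0)}=P_m$. It shows that
$Y_{v;m}\in S_k^{t+1}$ and that
\[
Y_m^{(t)}|_k(\g_1-1)\cdots(\g_t-1)=\sum_w\psi_w(\g_1,\dots,\g_t)P_m\,\xi_w,
\]
where $w$ runs over all vectors of length $t$. The coefficient of $\xi_v$
gives \eqref{lawk}.
\end{proof}

\begin{theorem}\label{maink}
Let $k\ge4$ be even and $t\ge0$. The classes of the $Y_{v;m}$ with
$v\in I'_t$ and $m\in M$ form a basis of $S_k^{t+1}/S_k^t$, and each of
these classes is characterized by \eqref{lawk}. For $t\ge1$, the dimension
of $S_k^{t+1}/S_k^t$ is $0$ if $g=0$, is $(t+1)\dim S_k$ if $g=1$, and is
\[
\frac{\dim S_k}{2\sqrt{g^2-1}}
\Bigl(\bigl(g+\sqrt{g^2-1}\bigr)^{t+1}-\bigl(g-\sqrt{g^2-1}\bigr)^{t+1}\Bigr)
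\]
if $g\ge2$.
\end{theorem}

\begin{proof}
By (A), the maps $\psi_vP_m$ with $v\in I'_t$ and $m\in M$ are independent
modulo $\mathcal A_k$. By \eqref{lawk}, the classes of the $Y_{v;m}$ are
therefore independent, and by Proposition~\ref{upper}(i) they form a
basis. The characterization follows as in Theorem~\ref{main2}. The
dimension is $\#I'_t\cdot\dim S_k$. If $g=0$ and $t\ge1$, then $I'_t$ is
empty. If $g\ge1$, solving \eqref{rec} gives the stated values.
\end{proof}

Equation \eqref{lawk} is the property (4.2) of \cite{DS}, so this basis is
that of \cite{DS}, Th.~4.1.

\end{document}
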